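\documentclass[preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\PLT}{\mathrm{PolylogTime}}
\newcommand{\Num}{\mathit{Num}}
\newcommand{\idx}{\mathit{index}}
\newcommand{\cas}{\mathit{case}}
\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\SIZE}{\mathrm{SIZE}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nv}[1]{\mathtt{#1}}
\newcommand{\nt}[1]{\bar{\mathtt{#1}}}

\begin{document}

\begin{frontmatter}

\title{Descriptive Complexity of Deterministic Polylogarithmic Time without Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrarotti, Gonz\'alez, Turull Torres, Van den Bussche and Virtema captured deterministic polylogarithmic time ($\PLT$) on ordered structures, and asked for a logical characterization of its order-invariant queries. We answer their question with a fixed point logic that captures $\PLT$ on all finite structures, in every vocabulary of relations, functions and constants. The ordered and the unordered case follow from one theorem on partly ordered structures. We also determine exactly how far the order can be eliminated: an order-invariant algorithm can be made choiceless, at polynomial cost, as soon as each of its runs leaves one element untouched. Finally, we prove unconditionally that there is a first-order definable class of structures on which no logic captures $\PLT$.
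\end{abstract}

\end{frontmatter}

\section{Introduction}

Capturing results in descriptive complexity come in two kinds. Fagin's characterization of NP~\cite{Fagin} holds on all finite structures. The characterization of P by fixed point logic~\cite{Immerman,Vardi} needs a linear order on the domain. A machine always has such an order, since its input is laid out in memory, but the answer to a query should not depend on the layout. Whether some logic expresses exactly the polynomial-time queries that are independent of the order is the well-known question of Chandra and Harel~\cite{CH} and Gurevich~\cite{Gurevich}.

This paper settles the same question for polylogarithmic time. Ferrarotti, Gonz\'alez, Turull Torres, Van den Bussche and Virtema~\cite{FGTVV} proved that their \emph{index logic} captures $\PLT$ on ordered structures. The order is essential to that logic, which reaches an element by spelling out its address. They left open the problem of finding a logic for the order-invariant queries in $\PLT$. In the presence of functions and constants there are many such queries. Search in a balanced tree is one.

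We introduce \emph{pointer logic} and prove that it captures $\PLT$ on all finite structures (Theorem~\ref{thm:main}). Like index logic, it has a numeric sort of logarithmic size on which fixed points may be taken. It reaches unordered elements by starting from the constants and applying functions, under the control of a fixed point operator on terms. Its syntax is given by a grammar, with no invariance condition. We prove the theorem for structures of which only a part is ordered, such as an array with ordered cells and unordered keys. It thus covers the ordered case of~\cite{FGTVV} as well.

The proof goes through \emph{term machines}, which never see an address and can only ask atomic questions about ground terms. These machines suffice far beyond polylogarithmic time. If an order-invariant algorithm touches at most $n-1$ of the $n$ elements in every run, then a term machine simulates it with polynomial overhead and without using more elements (Theorem~\ref{thm:sharp}). The bound $n-1$ is optimal.

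One might hope that $\PLT$ has a logic on every reasonable class of structures. We disprove this. There is a first-order sentence on whose finite models no logic captures $\PLT$, even in Gurevich's liberal sense of the word (Theorem~\ref{thm:nologic}). The proof needs no complexity-theoretic assumption.

\paragraph{Related work}
The closest earlier result is the capturing theorem of~\cite{FGTVV}. From that paper we take the machine model, the numeric sort and the index terms. Related papers treat hierarchies and completeness~\cite{FGST1,FGST2} and nondeterministic polylogarithmic time~\cite{FGST3}; the capturing results there also assume an order. Computation without arbitrary choices was studied for polynomial time by Blass, Gurevich and Shelah~\cite{BGS}. According to a recent preprint~\cite{OpenAI}, their model does not capture P, even with counting. Our fixed point operator on terms is an adaptation of the functional fixed points of Gr\"adel and Gurevich~\cite{GG}.

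The idea of answering remote probes from a dummy part of the input appears in the work of G\"o\"os, Hirvonen, Levi, Medina and Suomela~\cite{GHLMS}. They consider problems on graphs of bounded degree whose solutions restrict to connected components, and they run the algorithm on a larger, randomly relabelled graph. Our queries are arbitrary and may depend on the size of the input, so the size must be preserved. Our argument is a variant of the observation that certificates for opposite answers must conflict~\cite{BI}. Assigning labels only on demand is familiar from generic group algorithms~\cite{Shoup}. Linear lower bounds for nontrivial graph properties go back at least to Tur\'an~\cite{Turan}.

The diagonalization in Theorem~\ref{thm:nologic} follows the pattern of oracle constructions against complete sets~\cite{Sipser}. It also draws on the connection between logics and listings of easy sets studied by Chen and Flum~\cite{CF}. Relativized forms of Gurevich's question are considered by Dahan and Dawar~\cite{DD}.

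\section{Preliminaries}

A vocabulary $\sigma$ is a finite set of constant symbols and of relation and function symbols of positive arity. We let $r\geq 1$ be a bound on its arities. Structures are finite and nonempty. We write $[n]=\{0,\dots,n-1\}$ and
\[
\ell=\ell(n)=\lfloor\log_2 n\rfloor+2 .
\]
As $\ell\geq 2$, every polylogarithmically bounded function is at most $\ell^k$ for some $k$ and \emph{all} $n\geq1$.

A \emph{partly ordered structure} $\mA$ is a $\sigma$-structure together with a subset $O$ of its domain $A$ and a linear order $\leq$ on $O$. Throughout,
\[
U=A\setminus O,\qquad n=|A|,\qquad m=|O|,\qquad u=|U|.
\]
We call $\mA$ \emph{ordered} if $u=0$ and \emph{unordered} if $m=0$. Thus unordered structures are just ordinary finite structures. Isomorphisms preserve $O$ and $\leq$, and all classes of structures are closed under isomorphism. A \emph{query} on a class $\cK$ is a subclass $Q$ of $\cK$, and $Q(\mA)$ is the truth value of $\mA\in Q$. Queries with free variables are covered by treating the variables as constants.

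A \emph{location} of $\mA$ is a formal expression $c$, $R(\bar a)$ or $f(\bar a)$, where $c,R,f\in\sigma$ and $\bar a$ is a tuple of elements of the right length, called the \emph{arguments}. Its \emph{content} is the element or truth value that $\mA$ assigns to it. The \emph{default content} of $R(\bar a)$ is false, and that of $f(a_1,\dots,a_k)$ is $a_1$. To \emph{clear} a set $I\subseteq U$ is to give its default content to every location with an argument in $I$. This does not change the domain.

\begin{definition}
A class $\cK$ is \emph{closed under clearing} if clearing a subset of $U$ in a member of $\cK$ always yields a member of $\cK$. It satisfies the \emph{gap condition} if for every $k$ there is a $d$ such that each member of $\cK$ has $u\leq d$ or $u\geq\ell^k$.
\end{definition}

Both properties hold for the class of all unordered structures, for every class of ordered structures, and for the class of all structures with $u\geq\sqrt n$. They also hold for every class of unordered graphs that is closed under deleting edges.

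\section{Deterministic polylogarithmic time without order}

A \emph{presentation} of $\mA$ is an isomorphic copy with domain $[n]$ whose ordered part is $[m]$ with its usual order. Its elements are called \emph{addresses}.

We treat a \emph{direct-access machine} as a deterministic oracle Turing machine. It receives $n$ and $m$ in binary, and it may \emph{probe} a location of the presentation to obtain its content. One step of the machines of~\cite{FGTVV} amounts to a bounded number of probes, and one probe costs them $O(\ell)$ steps, so the two formulations give the same notion of polylogarithmic time. A run \emph{touches} an address if that address is an argument or the content of a probed location. A run with $p$ probes touches at most $(r+1)p$ addresses.

A machine \emph{decides} $Q$ on $\cK$ if it outputs $Q(\mA)$ on every presentation of every $\mA\in\cK$. Nothing is required on other inputs. If some machine does so within $\ell^k$ steps for a fixed $k$, then $Q$ is in $\PLT$ on $\cK$. On ordered structures this is the class studied in~\cite{FGTVV}, and on unordered structures it consists of the order-invariant queries in that class. A machine that comes with a bound $\ell^k$ is understood to be cut off, rejecting, after $\ell^k$ steps, whatever answers it receives.

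Following Gurevich~\cite{Gurevich}, a \emph{logic} consists of a decidable set of sentences and an isomorphism-invariant satisfaction relation.

\begin{definition}\label{def:capture}
A logic \emph{captures} $\PLT$ on $\cK$ if
\begin{enumerate}[label=(\roman*)]
\item from each sentence one can compute a number $k$ and a direct-access machine that decides the sentence on $\cK$ within $\ell^k$ steps, and
\item every $\PLT$ query on $\cK$ is defined on $\cK$ by a sentence.
\end{enumerate}
\end{definition}

The order-invariant machines cannot themselves serve as the sentences. Consider the machine that simulates a given Turing machine for $\ell$ steps, and accepts if the simulation halts and $P(0)$ holds. It is order-invariant exactly when the given machine never halts, so order-invariance is undecidable.

\section{Term machines}\label{sec:term}

A \emph{program} is a finite list of \emph{lines}, numbered from $0$. There are three kinds of lines, with the following values in a structure $\mA$.
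\begin{itemize}
\item A constant symbol $c$ has value $c^\mA$.
\item A binary numeral $j<2^\ell$ has as its value the element of $O$ with exactly $j$ predecessors. The value is undefined if $j\geq m$.
\item An expression $f(q_1,\dots,q_k)$, where the $q_i$ are numbers of earlier lines, has the value of $f^\mA$ on the values of those lines. It is undefined if one of these is.
\end{itemize}
A \emph{question} is a program together with a \emph{test} $R(q_1,\dots,q_k)$, where the $q_i$ are line numbers and $R$ is $=$, $\leq$ or a relation symbol of $\sigma$. The answer is yes if the values of these lines are defined and stand in the relation $R$. In all other cases, including ill-formed questions, it is no.

A \emph{term machine} is a deterministic Turing machine that receives $n$ in binary and has an oracle for questions. It has the same run on any two isomorphic structures. It can test whether the value of a line $q$ lies in $O$ by asking $q\leq q$. By binary search with numerals, it can compute $m$, and the position of any such value in $O$, using $O(\ell)$ questions.

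We describe how a term machine working on $\mA$ \emph{simulates} a direct-access machine $M$. It keeps a growing program and a table of addresses from $[n]\setminus[m]$. Each address in the table is either \emph{idle}, or \emph{named} by a line whose value lies in $U$. Distinct named addresses have distinct values, and entries are never changed. An address $j<m$ is regarded as named by the numeral $j$. The term machine runs $M$ on $(n,m)$ and handles each probe as follows.
\begin{enumerate}[label=(S\arabic*)]
\item Each argument that is at least $m$ and is not in the table is entered in it. How this is done will vary.
\item If some argument is idle, return the default content.
\item Otherwise replace the arguments by the lines that name them. For a relation symbol, ask the resulting question and return the answer. For a constant or function symbol, append the resulting line to the program. If its value lies in $O$, return its position. If it equals the value of a named address in the table, return that address. Failing both, let the line name the least address in $[n]\setminus[m]$ that is not in the table, and return that address. (Reject if there is none.)
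\end{enumerate}

\begin{lemma}\label{lem:sim}
Consider an initial part of a simulation on $\mA$ in which (S3) has not run out of addresses. Let $\pi:[n]\to A$ be a bijection that maps every named address to its value. Let $\mB$ be obtained from $\mA$ by clearing a set $I\subseteq U$ that contains the images of all idle addresses and of no named address. Then the simulated steps are an initial part of the run of $M$ on the presentation $\pi^{-1}(\mB)$.
\end{lemma}

\begin{proof}
Since $\pi$ maps $[m]$ onto $O$ in order, $\pi^{-1}(\mB)$ is a presentation. It suffices to check that each probe was answered as in $\pi^{-1}(\mB)$. In case (S2), the image of the location has an argument in $I$, so it has default content in $\mB$; and bijections preserve default contents. In case (S3), the image has no argument in $I$, so it has the same content in $\mB$ as in $\mA$. The simulation returned this truth value, or an address that $\pi$ maps to this element.
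\end{proof}

\begin{theorem}\label{thm:term}
Let $\cK$ be closed under clearing, and let $M$ decide $Q$ on $\cK$ within $\ell^k$ steps. From $M$ and $k$ one can compute a term machine, with a polylogarithmic time bound, that outputs $Q(\mA)$ on every $\mA\in\cK$ with $u\geq 2(r+1)\ell^k$.
\end{theorem}

\begin{proof}
Put $t=(r+1)\ell^k$. Simulate $M$, entering every new argument as idle in (S1). There are at most $\ell^k$ probes, so the table never has more than $t$ entries. Each probe takes $O(t+\ell)$ questions of length polynomial in $\ell$. This gives the time bound.

Let $\mA\in\cK$ have $u\geq 2t$. Then (S3) does not run out of addresses. We may assume that $\mA$ is a presentation. Let $W\subseteq U$ be the set of unordered elements touched by the \emph{actual} run of $M$ on $\mA$, so that $|W|\leq t$. Let $V$ be the set of values of the named addresses in the final table, and let $i$ be the number of idle addresses. Since $|V|+i\leq t$, there is a set
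\[
I\subseteq U\setminus(V\cup W)\qquad\text{with }|I|=i .
\]
Let $\mB\in\cK$ be obtained from $\mA$ by clearing $I$.

No location probed in the actual run has an argument in $I$. Hence $M$ has the same run on $\mB$ as on $\mA$, and $Q(\mB)=Q(\mA)$. Now choose a bijection $\pi:[n]\to A$ that maps the named addresses to their values and the idle addresses onto $I$. By Lemma~\ref{lem:sim}, the simulated run is the run of $M$ on a presentation of $\mB$. Its output is therefore $Q(\mB)=Q(\mA)$.
\end{proof}

The simulated input need not be isomorphic to $\mA$. The sets $W$ and $I$ occur only in the analysis, and the term machine does not have to find them.

\section{Pointer logic}

Pointer logic has two sorts. Variables $x,y,\dots$ range over $A$, and variables $\nv x,\nv y,\dots$ range over $\Num(\mA)=[\ell]$, regarded as disjoint from $A$. This numeric sort is slightly larger than that of~\cite{FGTVV}, which avoids exceptions for $n\leq2$. A $k$-ary relation variable $X$ ranges over the subsets of $\Num(\mA)^k$. A $k$-ary function variable $F$ ranges over the partial functions from $\Num(\mA)^k$ to $A$.

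\begin{definition}[Syntax of pointer logic]
Terms $t$ and formulas $\varphi$ are generated by
\begin{align*}
t::={}& x\mid c\mid\bot\mid f(t,\dots,t)\mid F(\nt x)\mid\idx\{\nv x:\varphi\}\mid{}\\
&\cas_{\nt z}(\varphi,t,t)\mid[\IFP_{\nt x,F}\,t](\nt y),\\
\varphi::={}& t=t\mid t\leq t\mid R(t,\dots,t)\mid\nv x\leq\nv y\mid X(\nt x)\mid\SIZE(\nv x)\mid{}\\
&\varphi\wedge\varphi\mid\neg\varphi\mid\exists\nv x\,\varphi\mid[\IFP_{\nt x,X}\,\varphi](\nt y)\mid\exists^d x\,\varphi .
\end{align*}
Here $c,f,R\in\sigma$, the lengths of tuples match the arities, $\nt z$ may be empty, and $d$ is a natural number.
\end{definition}

\begin{definition}[Semantics of pointer logic]
Under a valuation, a term denotes an element of $A$ or is undefined. The term $\bot$ is undefined, a function applied to an undefined term is undefined, and an atom with an undefined argument is false. The atom $t_1\leq t_2$ can hold only for elements of $O$. The remaining nonstandard clauses are these.
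\begin{itemize}
\item $\SIZE(\nv x)$ holds if the bit of weight $2^{\nv x}$ in $n$ is $1$.
\item Let $j$ be the sum of $2^{\nv x}$ over all $\nv x$ that satisfy $\varphi$. Then $\idx\{\nv x:\varphi\}$ is the element of $O$ with $j$ predecessors, and is undefined if $j\geq m$.
\item If some $\nt z$ satisfies $\varphi$, then $\cas_{\nt z}(\varphi,t_1,t_2)$ is the value of $t_1$ at the lexicographically least such $\nt z$. Otherwise it is the value of $t_2$. The variables $\nt z$ are bound in $\varphi$ and $t_1$.
\item Let $F^0$ be nowhere defined. Let $F^{i+1}$ extend $F^i$ by mapping each $\bar a$ outside the domain of $F^i$ to the value of $t$ for $F=F^i$ and $\nt x=\bar a$, if that value is defined. Then $[\IFP_{\nt x,F}\,t](\nt y)$ is the value of $\bigcup_iF^i$ at $\nt y$.
\item $\exists^d x\,\varphi$ holds if $u\leq d$ and some $x\in U$ satisfies $\varphi$.
\end{itemize}
Connectives, numeric quantifiers and inflationary fixed points of formulas have their usual meaning.
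\end{definition}

On unordered structures, index terms are undefined and the atoms $t_1\leq t_2$ are false, so both can be removed from the grammar. There, $\exists^d$ matters only on structures of size at most $d$. Some such device is needed because $\PLT$ is closed under changing a query on finitely many structures.

We give an example, then translate term machines into the logic, and then prove the capturing theorem.

\subsection{Search in a binary tree}

Represent a search tree by an unordered structure with a constant $\mathit{root}$, unary functions $\mathit{left}$, $\mathit{right}$ and $\mathit{key}$, and a relation $\prec$ that compares keys. A missing child is represented by the node itself. A constant $T$ holds the key that is sought. Put
\begin{align*}
\mathit{next}&:=\cas\big(T\prec\mathit{key}(F(\nv z)),\ \mathit{left}(F(\nv z)),\ \mathit{right}(F(\nv z))\big),\\
s&:=\cas\big(\nv x=0,\ \mathit{root},\ \cas_{\nv z}(\nv x=\nv z+1,\ \mathit{next},\ \bot)\big).
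\end{align*}
Then $[\IFP_{\nv x,F}\,s](\nv y)$ is the node reached after $\nv y$ steps of the search. On trees with at most $\ell$ levels, the sentence
\[
\exists\nv y\ \mathit{key}\big([\IFP_{\nv x,F}\,s](\nv y)\big)=T
\]
says that $T$ is stored in the tree. Using $k$-tuples as counters allows $\ell^k$ levels.

\subsection{Expressing term machines}

We use the Immerman--Vardi theorem~\cite{Immerman,Vardi} in the following form. On finite linearly ordered structures, every polynomial-time computable query, possibly with free variables, is definable in first-order logic with inflationary fixed points. The formula can be computed from a machine and its time bound.

\begin{lemma}\label{lem:formula}
From a term machine $S$ with time bound $\ell^k$ one can compute a sentence of pointer logic that holds exactly in the structures accepted by $S$.
\end{lemma}

\begin{proof}
Put $N=\ell^k$, and identify $\Num(\mA)^k$ with $[N]$ lexicographically. The machine asks at most $N$ questions, numbered from $0$, each with at most $N$ lines. For $X\subseteq[N]$, let $S[X]$ be the run on input $n$ in which question $i$ is answered yes exactly if $i\in X$. This run can be computed in polynomial time from the ordered structure $(\Num(\mA),\leq,\SIZE,X)$. Hence there are formulas on the numeric sort, with $X$ free, that describe it as follows:
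\begin{itemize}
\item $\mathit{con}_c(\nt i,\nt p)$: line $\nt p$ of question $\nt i$ is $c$;
\item $\mathit{num}(\nt i,\nt p)$: that line is a numeral;
\item $\mathit{bit}(\nt i,\nt p,\nv x)$: that line is a numeral whose bit $\nv x$ is $1$;
\item $\mathit{fun}_f(\nt i,\nt p,\nt q_1,\dots,\nt q_a)$: that line is $f(\nt q_1,\dots,\nt q_a)$;
\item $\mathit{test}_R(\nt i,\nt q_1,\dots,\nt q_a)$: the test of question $\nt i$ is $R(\nt q_1,\dots,\nt q_a)$;
\item $\mathit{acc}$: the run accepts.
\end{itemize}
The formulas with argument $\nt i$ are false if question $\nt i$ is not asked or is ill-formed. They depend only on the members of $X$ below $\nt i$.

Form a term $s$ by nesting the following terms, one for each constant symbol, one for numerals and one for each function symbol. Each is placed in the last argument of the previous one, and the innermost last argument is $\bot$:
\begin{gather*}
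\cas\big(\mathit{con}_c(\nt i,\nt p),\ c,\ \cdot\,\big),\qquad
\cas\big(\mathit{num}(\nt i,\nt p),\ \idx\{\nv x:\mathit{bit}(\nt i,\nt p,\nv x)\},\ \cdot\,\big),\\
\cas_{\nt q_1\dots\nt q_a}\big(\mathit{fun}_f(\nt i,\nt p,\nt q_1,\dots,\nt q_a),\ f(F(\nt q_1),\dots,F(\nt q_a)),\ \cdot\,\big).
\end{gather*}
Let $v(\nt i,\nt q):=[\IFP_{\nt p,F}\,s](\nt q)$. By induction on the stages, whenever $F^j(p)$ is defined, it is the value of line $p$ of question $\nt i$. By induction on $p$, if that line has a value, then $F^{p+1}(p)$ is defined. So $v(\nt i,\nt q)$ is the value of line $\nt q$. The true answer in $\mA$ to question $\nt i$ of $S[X]$ is therefore given by
\[
\mathit{yes}(\nt i):=\bigvee_R\exists\nt q_1\dots\nt q_a\,\big(\mathit{test}_R(\nt i,\nt q_1,\dots,\nt q_a)\wedge R(v(\nt i,\nt q_1),\dots,v(\nt i,\nt q_a))\big),
\]
where $R$ ranges over $=$, $\leq$ and the relation symbols of $\sigma$.

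It remains to collect the answers in order. Let $Y$ have arity $k+1$, and obtain $\mathit{yes}'$ from $\mathit{yes}$ by replacing each atom $X(\nt j)$ by $Y(\nt j,1)$. The numbers $0$ and $1$ are definable, as $\ell\geq2$. Put
\[
\eta:=\forall\nt j<\nt i\,\big(Y(\nt j,0)\vee Y(\nt j,1)\big)\wedge\nv b\leq1\wedge\big(\nv b=1\leftrightarrow\mathit{yes}'(\nt i)\big).
\]
Let $b_i$ be $1$ if question $i$ is asked and answered yes in the run of $S$ on $\mA$, and $0$ otherwise. We claim that stage $h\leq N$ of $[\IFP_{\nt i\nv b,Y}\,\eta]$ is $\{(i,b_i):i<h\}$. Assume this for some $h<N$. The first conjunct of $\eta$ then holds exactly for $i\leq h$. For these $i$ all earlier answers are recorded correctly, so $\mathit{yes}'(i)$ holds exactly if $b_i=1$. This proves the claim for $h+1$.

The required sentence is $\mathit{acc}$ with each atom $X(\nt j)$ replaced by the formula $[\IFP_{\nt i\nv b,Y}\,\eta](\nt j,1)$.
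\end{proof}

\subsection{The logical characterization theorem}

\begin{theorem}\label{thm:main}
For every vocabulary, pointer logic captures $\PLT$ on the class of all finite unordered structures. More generally, it captures $\PLT$ on every class of partly ordered structures that is closed under clearing and satisfies the gap condition.
\end{theorem}

\begin{proof}
The syntax is decidable. Every semantic clause is preserved by isomorphisms, acting as the identity on the numeric sort. So pointer logic is a logic. Let $\cK$ be a class as in the statement.

\paragraph{From formulas to machines}
We show by simultaneous induction that each term and formula can be evaluated on a presentation in time polynomial in $\ell$, given the values of its free variables. A $k$-ary relation variable is stored as a table of $\ell^k$ bits. A $k$-ary function variable is stored as a table of $\ell^k$ entries, each an address or a mark for undefined.

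Once their arguments are known, symbols of $\sigma$ need one probe, and the variables $X$ and $F$ need one table lookup. The atoms $=$, $\leq$ and $\SIZE$ are decided from the binary representations of their arguments and of $m$ and $n$. Connectives are immediate. A numeric quantifier or an index term needs $\ell$ evaluations of its subformula. A case term that binds $k$ variables needs at most $\ell^k$ evaluations of its condition and one of a subterm. A fixed point of arity $k$, of either kind, is reached after at most $\ell^k$ stages, each needing at most $\ell^k$ evaluations of its body. For $\exists^d$, the machine checks that $n-m\leq d$ and then tries the addresses $m,\dots,n-1$. In each case the machine and its exponent are obtained effectively.

\paragraph{From machines to formulas}
Let $M$ decide $Q$ on $\cK$ within $\ell^k$ steps. By the gap condition, there is a $d$ such that every member of $\cK$ with $u>d$ has $u\geq2(r+1)\ell^k$. Consider the term machine that computes $u=n-m$, rejects if $u\leq d$, and otherwise runs the machine of Theorem~\ref{thm:term}. Lemma~\ref{lem:formula} turns it into a sentence $\varphi_\infty$. A member $\mA$ of $\cK$ satisfies $\varphi_\infty$ exactly if $u>d$ and $\mA\in Q$.

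For $0\leq j\leq d$, add new constants $e_1,\dots,e_j$ to $\sigma$. Let $S_j$ be the term machine that rejects unless $u=j$, and otherwise simulates $M$, starting from the table in which $e_i$ names the address $m+i-1$. Suppose that $e_1,\dots,e_j$ enumerate $U$ without repetition. Then every address is named from the start, and Lemma~\ref{lem:sim} with $I=\emptyset$ shows that $S_j$ outputs $Q(\mA)$. Let $\varphi_j(x_1,\dots,x_j)$ be the sentence given by Lemma~\ref{lem:formula} for $S_j$, with each $e_i$ replaced by a variable $x_i$. Then
\[
\varphi_\infty\vee\bigvee_{j=0}^d\exists^dx_1\dots\exists^dx_j\Big(\bigwedge_{1\leq i<i'\leq j}x_i\neq x_{i'}\wedge\varphi_j(x_1,\dots,x_j)\Big)
\]
defines $Q$ on $\cK$.
\end{proof}

On unordered structures $u=n$, so $d$ can be computed from $k$ and $r$, and the translation from machines to sentences is effective too. Since index logic captures $\PLT$ on ordered structures~\cite{FGTVV}, we obtain the following.

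\begin{corollary}
On ordered structures, pointer logic and index logic define the same queries. On unordered structures, pointer logic defines exactly the queries defined by order-invariant sentences of index logic.
\end{corollary}

\section{Definability in sublinear time}

In this section all structures are unordered. The proof of Theorem~\ref{thm:term} needs room for two runs side by side, so it stops working when a run can touch more than half of the domain. A different argument reaches the exact limit.

Let $G\subseteq A$ be the set of values of ground terms, that is, the closure of the constants under the functions of $\mA$. Let $\mA^\circ$ be obtained from $\mA$ by clearing $A\setminus G$.

\begin{theorem}\label{thm:sharp}
For every direct-access machine $M$ there is a term machine $S$ with the following property. Suppose that $M$ decides a query $Q$ on the class of all structures of size $n$ within $T$ steps, and that each of these runs touches at most $t\leq n-1$ addresses. Then, for every $\mA$ of size $n$:
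\begin{enumerate}[label=(\alph*)]
\item $Q(\mA)=Q(\mA^\circ)$;
\item $S$ outputs $Q(\mA)$ in time polynomial in $T+\ell$, and the lines of its programs take at most $t$ distinct values altogether.
\end{enumerate}
Both conclusions can fail for $t=n$.
\end{theorem}

\begin{proof}
(a) Call a location \emph{outer} if it has an argument outside $G$, and \emph{inner} otherwise. Suppose that $Q(\mA)\neq Q(\mA^\circ)$. Consider the structures $\mB$ with domain $A$ that agree with $\mA$ on the inner locations and have $Q(\mB)\neq Q(\mA^\circ)$. Choose one for which the set $L$ of outer locations with non-default content is as small as possible. Then $L\neq\emptyset$, and resetting any one location of $L$ to its default changes the value of $Q$. Hence, on every presentation of $\mB$, the machine probes the copy of every location in $L$.

Let $C$ be the set of elements outside $G$ that occur as arguments of locations in $L$, and let $Z=A\setminus C$. Then $C\neq\emptyset$ and $G\subseteq Z$. A location with all arguments in $Z$ is not in $L$, so it is inner or has default content. Thus $Z$ contains the constants and is closed under the functions of $\mB$.

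We now run $M$ while building a partial injection $\rho$ from addresses to elements. When $M$ makes a probe, we first map each unassigned argument to an unused element, taken from $Z$ as long as $Z$ has an unused element. We then answer according to $\mB$. If the content is an unused element, we give it an unassigned address. At every moment, any bijection extending $\rho$ yields a presentation of $\mB$ on which $M$ behaves as it has so far. So the process ends with a complete run on a presentation of $\mB$, and this run touches exactly the domain of $\rho$.

All locations of $L$ are probed, so the range of $\rho$ includes $C$. Consider the first element of $C$ that enters the range. All earlier elements lie in $Z$, so by the closure property of $Z$ it did not enter as a content. It entered as an argument, which means that $Z$ was already used up. Hence the range of $\rho$ is $Z\cup C=A$. The run touches $n$ addresses, a contradiction.

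(b) Let $S$ simulate $M$ with $m=0$, carrying out (S1) as follows. For each new argument, it goes through all constants, and all applications of a function symbol to lines that name addresses. It compares the value of each with those of the named addresses. At the first new value it stops and lets that line name the argument. If there is no new value, it enters the argument as idle.

All values of named addresses lie in $G$. When an address is first made idle, these values contain the constants and are closed under the functions, so they exhaust $G$. Consequently, (S3) can meet a new value only while no address is idle. The table then has fewer than $|G|\leq n$ entries, so (S3) never runs out of addresses.

At any moment, take a bijection $\pi:[n]\to A$ that maps the named addresses to their values. By the previous paragraph, it maps all idle addresses into $A\setminus G$. Lemma~\ref{lem:sim} with $I=A\setminus G$ shows that the simulation follows the run of $M$ on a presentation of $\mA^\circ$. It therefore ends after at most $T$ simulated steps, with output $Q(\mA^\circ)=Q(\mA)$.

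Every address in the table is touched in this run, and every line has the value of a named address. So the lines take at most $t$ values. The table has at most $(r+1)T$ entries, so each search in (S1) tries $O(T^r)$ lines. This gives the time bound.

Finally, let $\sigma=\{P\}$ with $P$ unary. The query $P\neq\emptyset$ is decided by touching $n$ addresses. It violates (a), since $P$ is always empty in $\mA^\circ$. It violates (b), since no line has a value and a term machine learns only $n$.
\end{proof}

It was shown in~\cite{FGTVV} that emptiness of a unary relation is not in $\PLT$, and observed that polynomial-time properties of the binary representation of $n$ are. Without constants, the latter are essentially the only order-invariant queries, even if function symbols are present.

\begin{corollary}
Let $\sigma$ have no constant symbols. A query that is not constant on the structures of size $n$ needs at least $n/(r+1)$ probes on some input of that size. A query is in $\PLT$ if and only if, for all sufficiently large $n$, it is a property of $n$ alone that is decidable in time polynomial in $\log n$.
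\end{corollary}

\begin{proof}
Here $G=\emptyset$, so $\mA^\circ$ is determined by $n$. By Theorem~\ref{thm:sharp}(a), a machine for a query that is not constant at size $n$ touches all $n$ addresses in some run. This proves the first claim. It follows that a $\PLT$ query is constant at every sufficiently large size. Its value there is found by running the machine and answering every probe by default. For the converse, the finitely many exceptional sizes are handled by reading the whole input.
\end{proof}

\section{A class of structures without a logic}

We now examine the two hypotheses of Theorem~\ref{thm:main}. Every class of unordered structures satisfies the gap condition. So the next theorem shows that closure under clearing cannot be dropped, whatever logic is used.

We need one consequence of the characterization of spectra by Jones and Selman~\cite{JS} and Fagin~\cite{Fagin}. If membership of $s$ in a set of positive integers is decidable in time polynomial in the \emph{value} of $s$, then that set is the set of sizes of the finite models of some relational first-order sentence.

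\begin{theorem}\label{thm:nologic}
There is a relational first-order sentence $\theta$ such that no logic captures $\PLT$ on the class of finite unordered models of $\theta$.
\end{theorem}

\begin{proof}
Let $E_0,E_1,\dots$ be a standard numbering of Turing machines, each viewed as printing a list of strings. We consider those strings that describe a relational vocabulary containing a unary symbol $P$, together with a direct-access machine for that vocabulary. Let $\mD^0_n$ be the structure on $[n]$ in which all relations are empty. Let $\mD^1_n$ be the same structure except that $P=[n]$.

Say that a machine \emph{splits} $h$ if it rejects $\mD^0_{4h}$ and accepts $\mD^1_{4h}$, in each case within $h$ steps and touching at most $h$ addresses. Write $\nu(h)$ for the exponent of $2$ in $h$, and put
\[
B=\{h\geq1:\text{some machine printed by $E_{\nu(h)}$ within $h$ steps splits $h$}\}.
\]
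By direct simulation, $B$ is decidable in time polynomial in $h$. So there is a relational sentence $\beta_0$ whose finite models have exactly the sizes $2h$ with $h\in B$.

Let $\sigma$ consist of the symbols of $\beta_0$, two further unary symbols $P$ and $H$, and a further binary symbol $J$. Let $\beta$ be a first-order sentence saying that
\begin{itemize}
\item $J$ is the graph of a bijection from $H$ onto its complement,
\item the relations of $\beta_0$ contain only tuples from $H$, and
\item $\beta_0$ holds in the substructure induced on $H$.
\end{itemize}
The finite models of $\beta$ have exactly the sizes $4h$ with $h\in B$. The symbol $P$ does not occur in $\beta$. In a model of $\beta$, no relation other than $P$ contains a tuple lying entirely outside $H$. Define
\[
\theta:=\beta\vee\forall x\,P(x)\vee\forall x\,\neg P(x),
\]
and let $\cK$ be its class of finite models.

Suppose that a logic captures $\PLT$ on $\cK$. By Definition~\ref{def:capture}(i), some $E_e$ prints exactly the machines assigned to its $\sigma$-sentences. Each of these decides a query on $\cK$.

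We claim that no $h\in B$ has $\nu(h)=e$. Otherwise some machine $M$ printed by $E_e$ splits such an $h$. Take a model $\mA$ of $\beta$ of size $4h$ in which $P$ consists of $h$ of the $2h$ elements outside $H$. The run of $M$ on $\mD^1_{4h}$ touches at most $h$ addresses. Choose a presentation of $\mA$ that gives these addresses to elements of $P$. Every probe of the run receives the same answer there, so $M$ accepts this presentation. Likewise, $M$ rejects a presentation that gives the addresses touched on $\mD^0_{4h}$ to elements outside $H\cup P$. As $\mA\in\cK$, this contradicts the fact that $M$ decides a query on $\cK$. The claim follows.

By the claim, $\beta$ has no model whose size $n$ has $\nu(n)=e+2$. In a member of $\cK$ of such a size, $P$ is therefore empty or the whole domain. Hence
\[
Q=\{\mA\in\cK:\nu(|A|)=e+2\text{ and }P^\mA\neq\emptyset\}
\]
is in $\PLT$ on $\cK$: check the size and probe $P(0)$. By Definition~\ref{def:capture}(ii), $E_e$ prints a machine $M$ that decides $Q$ on $\cK$ in polylogarithmic time. The structures $\mD^0_{4h}$ and $\mD^1_{4h}$ belong to $\cK$. So, for every sufficiently large $h$ with $\nu(h)=e$, the machine $M$ is printed within $h$ steps and splits $h$. Then $h\in B$, contrary to the claim.
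\end{proof}

The theorem relies on the inability of a polylogarithmic-time machine to check that its input satisfies $\theta$. A polynomial-time machine could check this, so the argument does not apply to Gurevich's question. That question does arise, however, when the gap condition is dropped.

\begin{proposition}
If some logic captures $\PLT$ on the class of all partly ordered directed graphs, then some logic captures $\mathrm P$ on the class of all unordered directed graphs.
\end{proposition}

\begin{proof}
For a graph $\mA$ with $u$ vertices, let $\mA^+$ be obtained by adding $2^u$ isolated vertices as the ordered part. Then $\ell(u+2^u)=u+2$. Keep the sentences of the given logic, and let $\mA$ satisfy a sentence in the new logic if $\mA^+$ satisfies it in the old one. Probes to $\mA^+$ can be answered from the adjacency matrix of $\mA$. So each sentence effectively yields a machine with a time bound polynomial in $u$.

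Conversely, let $Q$ be a polynomial-time query on graphs. The query ``$m=2^u$ and the graph induced on $U$ is in $Q$'' is in $\PLT$: if $m=2^u$, a machine can read the $u^2\leq\ell^2$ locations on $U$ and run the algorithm for $Q$. A sentence for this query defines $Q$ in the new logic.
\end{proof}

\section{Discussion}

Order-invariant polylogarithmic time has a simple description. On all sufficiently large structures, it amounts to following functions from the constants, testing atomic facts about the elements reached, and computing with the answers and with $n$. By Theorem~\ref{thm:sharp}, this description remains valid until an algorithm is allowed to touch the whole domain.

We have not removed the order from the second capturing result of~\cite{FGTVV}, which concerns polylogarithmic space. A machine with that much space can read its entire input, so our simulations do not apply. A canonization algorithm for graphs working in polylogarithmic space would yield a logic, but we know of none.

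It also remains to locate the boundary between Theorems~\ref{thm:main} and~\ref{thm:nologic}. Natural test cases are algebraic classes, such as groups given by their multiplication function, which are first-order definable but not closed under clearing.

\end{document}
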